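\documentclass[runningheads,a4paper]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\reg}{\operatorname{reg}}

\begin{document}
\mainmatter
\title{Polylogarithmic Communication suffices for Well-Supported Nash
Equilibria below 1/2 in Win-Lose Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Well-Supported Equilibria below 1/2 with Polylogarithmic Communication}
\institute{}
\maketitle

\begin{abstract}
A pair of mixed strategies is an $\epsilon$-well-supported Nash equilibrium if
neither player ever uses a pure strategy that earns more than $\epsilon$ less
than a best response. Suppose that each player knows only their own payoffs.
Czumaj et al.~\cite{CDF19} showed that, in an $n\times n$ win-lose game, the
players can agree on such an equilibrium for any constant $\epsilon>\frac12$
using polylogarithmic communication. We show that $\frac12$ is not the limit:
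a deterministic protocol finds a $0.49$-well-supported Nash equilibrium of every
win-lose game using $O(\log^3 n)$ bits. The main obstacle is a zero-sum game
whose payoffs are known to one player and whose available columns are known to
the other. Finding its value requires $\Omega(n)$ bits. We show that the players
can nevertheless cheaply find either a pure equilibrium or a strategy that keeps
one player's payoffs low, and that this is enough. The corresponding question for
arbitrary payoffs in $[0,1]$ is not resolved here.
\end{abstract}

\section{Introduction}

Computing a Nash equilibrium of a bimatrix game is
PPAD-complete~\cite{DGP09,CDT09}, so it is natural to settle for an
approximation. An \emph{$\epsilon$-approximate Nash equilibrium} limits what a
player loses on average by not playing a best response. An
\emph{$\epsilon$-well-supported Nash equilibrium} ($\epsilon$-WSNE) imposes the
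limit on every pure strategy that the player might use. The second notion is the
more demanding one, and it is the subject of this paper.

Running time is only one of the costs of reaching an equilibrium. If the players
do not know each other's payoffs, they must also exchange information. This
communication model was studied by Conitzer and Sandholm~\cite{CS04} and by Hart
and Mansour~\cite{HM10}. For a small enough constant $\epsilon$, Babichenko and
Rubinstein~\cite{BR17} proved that $n\times n$ games require polynomially many
bits, and G\"o\"os and Rubinstein~\cite{GR18} raised the bound to $n^{2-o(1)}$.
For larger $\epsilon$, polylogarithmically many bits suffice. The problem is to
determine how small $\epsilon$ can then be.

Goldberg and Pastink~\cite{GP14} obtained a $0.732$-WSNE with polylogarithmic
communication. Czumaj, Deligkas, Fasoulakis, Fearnley, Jurdzi\'nski and
Savani~\cite{CDF19} improved this to $0.6528+\delta$, for any constant
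$\delta>0$. For \emph{win-lose} games, where every payoff is $0$ or $1$, they
achieved $\frac12+\delta$ with $O(\log^2 n)$ bits.

The same constant appears when both matrices are available to a single
algorithm. Kontogiannis and Spirakis~\cite{KS10} find a $\frac12$-WSNE of a
win-lose game in polynomial time. Deligkas, Fasoulakis and Markakis~\cite{DFM23}
find a $(\frac12+\delta)$-WSNE of any bimatrix game in polynomial time; see also
the recent work of Liu~\cite{Liu26}. We know of no published polylogarithmic
protocol that goes below $\frac12$, even for win-lose games.

There is a simple reason for the constant. Let $v$ be the larger of the payoffs
that the two players can guarantee themselves. If $v$ is small, each player can
hold the other to at most $v$, and then any supports will do. If $v$ is large,
the player who guarantees $v$ either exposes a pure equilibrium or leaves at most
$1-v$ to the opponent. This gives about $\min\{v,1-v\}$, and so it offers nothing
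better than $\frac12$ when $v=\frac12$.

\subsection{Our Results}

Our main result, Theorem~\ref{thm:main}, is a deterministic protocol that finds a
$0.49$-WSNE of any win-lose game with $O(\log^3 n)$ bits of communication. Its
output has supports of cardinality $O(\log n)$. Some dependence on $n$ is
unavoidable here, since Anbalagan, Norin, Savani and Vetta~\cite{ANSV13}
constructed win-lose games in which every $\epsilon$-WSNE with
$\epsilon<\frac23$ needs supports of cardinality $\Omega(\sqrt[3]{\log n})$.

The new work concerns the case $v\approx\frac12$. Suppose that the row player
guarantees $v$ by playing $x^*$, and let $N$ be the set of columns that earn a
reasonable payoff against $x^*$. If some mixture of the columns in $N$ keeps
every row's payoff close to $v$, then most of $x^*$ is a good response to that
mixture. If not, the row player can earn noticeably more than $v$ against all of
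$N$. Adding such a strategy to $x^*$ pushes every column's payoff below
$\frac12$. Both cases lead to an equilibrium, but the players cannot afford to
find out which case holds. Theorem~\ref{thm:split} lets them proceed without
knowing.

Several ingredients are borrowed. The protocol opens as in~\cite{CDF19}, with each
player privately solving a zero-sum game. Strategies are compressed by the
sampling method of Alth\"ofer~\cite{Alt94} and Lipton and Young~\cite{LY94}.
Deleting poor responses to obtain a well-supported equilibrium is an idea
from~\cite{DGP09,CDT09}. The proof of Theorem~\ref{thm:split} uses the
multiplicative weights method~\cite{FS99}. It runs that method on whatever
counterexamples happen to be produced, in the spirit of the ``ellipsoid against
hope'' algorithm of Papadimitriou and Roughgarden~\cite{PR08}.

\section{A Protocol for Well-Supported Nash Equilibria in Win-Lose Games}

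We first fix the model. A \emph{win-lose game} is a pair of matrices
$R,C\in\{0,1\}^{n\times n}$. A rectangular game can be made square by duplicating
strategies. Alice chooses a row and knows only $R$. Bob chooses a column and
knows only $C$. They exchange bits, and at the end both must know the same pair
of mixed strategies $(x,y)$.

The \emph{regret} of row $i$ against $y$ and the regret of column $j$ against $x$
are
\[
\reg_i(y)=\max_{\ell}\,(Ry)_\ell-(Ry)_i ,
\qquad
\reg_j(x)=\max_{\ell}\,(x^TC)_\ell-(x^TC)_j .
\]
The pair $(x,y)$ is an \emph{$\epsilon$-WSNE} if every row in $\supp x$ and every
column in $\supp y$ has regret at most $\epsilon$. We use two immediate facts.
Regret is a convex function of the opponent's strategy. Also, since payoffs are
non-negative, if all of a player's pure strategies earn at most $\epsilon$, then
all of them have regret at most $\epsilon$.

\begin{theorem}\label{thm:main}
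There is a deterministic protocol that, for every $n\times n$ win-lose game,
finds a $0.49$-well-supported Nash equilibrium using $O(\log^3 n)$ bits of
communication.
\end{theorem}

Throughout, set
\[
\delta=0.001 \qquad\text{and}\qquad s=\lceil \delta^{-2}\ln (2n)\rceil .
\]
Call a mixed strategy \emph{sparse} if it is uniform on a list of $s$ pure
strategies, with repetitions allowed. A sparse strategy can be sent with
$O(\log^2 n)$ bits.

\begin{lemma}[\cite{Alt94,LY94}]\label{lem:sample}
Let $M\in[0,1]^{n\times n}$ and let $p$ be a distribution on its rows. There is a
sparse strategy $x$ such that $\supp x\subseteq\supp p$ and
$|(x^TM)_j-(p^TM)_j|\le\delta$ for every column $j$.
\end{lemma}
\begin{proof}
Draw $s$ rows independently from $p$. By Hoeffding's inequality and the union
bound, some column violates the bound with probability at most
$2ne^{-2\delta^2s}<1$.
\qed
\end{proof}

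A player who knows $M$ and $p$ can find such a strategy without communicating. We
call it a \emph{sample of $p$ for $M$}, and define samples of column strategies
by transposition.

As in~\cite{ANSV13}, view the game as a bipartite digraph, with an arc from row
$i$ to column $j$ when $C_{ij}=1$ and an arc from column $j$ to row $i$ when
$R_{ij}=1$. A digon is a cell with $R_{ij}=C_{ij}=1$, and so it is a pure Nash
equilibrium. Deciding whether the whole game has a digon is an instance of set
disjointness. The players can, however, search a small part of the game.

Suppose that both know a sparse row strategy $x$. To \emph{test} column $j$
against $x$, Bob sends $j$ together with the entries $C_{ij}$ for $i\in\supp x$.
If Alice sees a digon among these cells, she announces it and the protocol ends
with that equilibrium. Otherwise the test is \emph{passed}. A test costs
$O(\log n)$ bits.

\begin{lemma}\label{lem:test}
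If column $j$ passes the test against $x$, then $(x^TR)_j+(x^TC)_j\le1$.
\end{lemma}
\begin{proof}
Every $i\in\supp x$ satisfies $R_{ij}+C_{ij}\le1$. Average over $x$.
\qed
\end{proof}

\noindent{\tt The Opening.}\\
The players privately compute the values
\begin{align*}
v_R&=\max_x\min_j\,(x^TR)_j=\min_y\max_i\,(Ry)_i,\\
v_C&=\max_y\min_i\,(Cy)_i=\min_x\max_j\,(x^TC)_j,
\end{align*}
and each announces whether their own value exceeds $0.489$.

Suppose that neither does. By Lemma~\ref{lem:sample}, Alice can send a sparse $y$
against which every row earns at most $v_R+\delta\le0.49$. Likewise, Bob can send
a sparse $x$ against which every column earns at most $0.49$. They output
$(x,y)$, which is a $0.49$-WSNE.

Otherwise, exchanging the roles of the players if necessary, we may assume that
$v=v_R>0.489$. Alice takes optimal strategies $x^\circ,y^\circ$ for the zero-sum
game $R$, and sends samples $x^*,y^*$ of them for $R$. Bob computes
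\[
c_j=(x^{*T}C)_j
\]
for every column $j$. If all $c_j$ are at most $0.49$, they output $(x^*,y^*)$.
If not, Bob picks a column $j_0$ that maximizes $c_j$ and tests it against $x^*$.
This completes the opening.

\begin{lemma}\label{lem:open}
If the opening produces an output, that output is a $0.49$-WSNE. Otherwise
$c_{j_0}>0.49$ and the following hold.
\begin{enumerate}
\item[(a)] $(x^{*T}R)_j\ge0.488$ for every column $j$.
\item[(b)] $c_j\le0.512$ for every column $j$.
\item[(c)] $\reg_i(y^*)\le0.002$ for every $i\in\supp x^*$.
\item[(d)] $\reg_i(y^*)\le0.512$ for every row $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The case in which both values are at most $0.489$ was dealt with above, so assume
that $v>0.489$.

Every column satisfies $(x^{*T}R)_j\ge v-\delta$, which gives (a). Every row
satisfies $(Ry^\circ)_i\le v$, with equality on
$\supp x^\circ\supseteq\supp x^*$ by complementary slackness. Hence every row
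earns at most $v+\delta$ against $y^*$, and every row of $\supp x^*$ earns at
least $v-\delta$. This gives (c). It follows that $(x^*,y^*)$ is a $0.49$-WSNE if
all $c_j$ are at most $0.49$. A digon found by the test is an exact equilibrium.

In the remaining case $j_0$ passes the test, so Lemma~\ref{lem:test} gives
\[
0.49<c_{j_0}\le 1-v+\delta .
\]
As $v>0.489$, this proves (b). It also shows that $v<0.511$. Thus every row earns
at most $v+\delta<0.512$ against $y^*$, which proves (d).
\qed
\end{proof}

From now on, assume that the opening produced no output. Define
\[
N=\{j: c_j\ge0.32\}.
\]
This set contains $j_0$, and it is known to Bob but not to Alice. There are two
ways to finish. The first applies when a mixture of the columns in $N$ keeps
Alice's payoffs low.

\begin{lemma}\label{lem:trim}
Let $y$ be supported on $N$, and suppose that $a=\max_i(Ry)_i\le0.586$. Let $x$
be $x^*$ conditioned on the set of rows $i$ with $\reg_i(y)\le0.49$. Then $x$ is
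well defined and $(x,y)$ is a $0.49$-WSNE.
\end{lemma}
\begin{proof}
Let $\eta$ be the probability that $x^*$ places on the discarded rows. These rows
earn less than $a-0.49$ against $y$, and the other rows earn at most $a$. By
Lemma~\ref{lem:open}(a),
\[
0.488\le x^{*T}Ry\le a-0.49\,\eta\le0.586-0.49\,\eta .
\]
Hence $\eta\le0.2$, and $x$ is well defined. Its rows have regret at most $0.49$
by construction.

Against $x$, every column earns at most $0.512/(1-\eta)$, by
Lemma~\ref{lem:open}(b). Every column in $N$ earns at least
$(0.32-\eta)/(1-\eta)$. So each $j\in\supp y$ satisfies
\[
\reg_j(x)\le\frac{0.192+\eta}{1-\eta}\le\frac{0.392}{0.8}=0.49 .
\]
The result follows.
\qed
\end{proof}

The second way to finish applies when a mixture of fairly good rows keeps Bob's
payoffs on $N$ low.

\begin{lemma}\label{lem:mix}
Let $y$ be any column strategy. Let $x'$ be a row strategy such that
$\reg_i(y)\le0.4$ for every $i\in\supp x'$, and $(x'^TC)_j\le0.424$ for every
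$j\in N$. Then
\[
\bar x=\tfrac34\,x^*+\tfrac14\,x',\qquad \bar y=\tfrac35\,y^*+\tfrac25\,y
\]
form a $0.49$-WSNE.
\end{lemma}
\begin{proof}
Against $\bar x$, a column in $N$ earns at most
\[
\tfrac34\cdot0.512+\tfrac14\cdot0.424=0.49 ,
\]
and a column outside $N$ earns at most
\[
\tfrac34\cdot0.32+\tfrac14\cdot1=0.49 .
\]
Therefore every column has regret at most $0.49$.

For the rows we use convexity of regret. If $i\in\supp x^*$, then
Lemma~\ref{lem:open}(c) gives
\[
\reg_i(\bar y)\le\tfrac35\cdot0.002+\tfrac25\cdot1=0.4012 .
\]
If $i\in\supp x'$, then Lemma~\ref{lem:open}(d) gives
\[
\reg_i(\bar y)\le\tfrac35\cdot0.512+\tfrac25\cdot0.4=0.4672 .
\]
Both bounds are below $0.49$.
\qed
\end{proof}

It remains to reach one of these two situations. The difficulty is that the
hypotheses of each lemma involve a set of strategies known to one player and
payoffs known to the other. The next theorem handles this for arbitrary private
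sets of strategies.

\begin{theorem}\label{thm:split}
Let $(R,C)$ be an $n\times n$ win-lose game and let $b\in[0,1]$ be known to both
players. Suppose that Alice holds a non-empty set $G$ of rows and Bob holds a
non-empty set $N$ of columns. With $O(\log^3 n)$ bits of deterministic
communication, they can agree on one of the following.
\begin{enumerate}
\item[(i)] A pure Nash equilibrium.
\item[(ii)] A sparse strategy $x'$, supported on $G$, with $(x'^TC)_j\le b$ for
every $j\in N$.
\item[(iii)] A sparse strategy $y'$, supported on $N$, with
$(Ry')_i\le1-b+3\delta$ for every $i\in G$.
\end{enumerate}
\end{theorem}
\begin{proof}
Alice keeps a weight $w_i$ for each $i\in G$, initially equal to $1$. There are
at most $s$ rounds. In round $t$, let $p_t$ be the distribution on $G$ that is
proportional to the current weights. Alice sends a sample $x_t$ of $p_t$ for $R$.

If $(x_t^TC)_j\le b$ for every $j\in N$, then Bob says so, and we have
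outcome~(ii). Otherwise he chooses $j_t\in N$ with $(x_t^TC)_{j_t}>b$ and tests
it against $x_t$. If the test finds a digon, we have outcome~(i). If it is
passed, Alice multiplies each weight $w_i$ by $1+\delta R_{ij_t}$, and the next
round begins. A round costs $O(\log^2 n)$ bits, so the total is $O(\log^3 n)$.

Suppose that all $s$ tests are passed. We claim that the uniform distribution
$y'$ on the list $j_1,\dots,j_s$ satisfies (iii). By Lemma~\ref{lem:test} we have
$(x_t^TR)_{j_t}<1-b$, and so
\[
(p_t^TR)_{j_t}\le1-b+\delta .
\]
In round $t$ the total weight is multiplied by
\[
1+\delta\,(p_t^TR)_{j_t}\le e^{\delta(1-b+\delta)} .
\]
The total weight starts at $|G|\le n$, and the final weight of row $i\in G$ is
$(1+\delta)^{s(Ry')_i}$. Consequently,
\[
(1+\delta)^{s(Ry')_i}\le n\,e^{s\delta(1-b+\delta)} .
\]
Take logarithms and divide by $s\delta$. Since
$\ln(1+\delta)\ge\delta(1-\frac\delta2)$ and $\ln n\le s\delta^2$, we obtain
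\[
\left(1-\tfrac\delta2\right)(Ry')_i\le1-b+2\delta .
\]
As $(Ry')_i\le1$, this implies $(Ry')_i\le1-b+3\delta$.
\qed
\end{proof}

Outcome (iii) controls only the rows in $G$. We will take $G$ to be the rows that
currently earn the most, so that the other rows have room to spare.\\

\noindent{\bf Proof of Theorem \ref{thm:main}.}
Run the opening. By Lemma~\ref{lem:open}, we may assume that it produces no
output. The players now maintain a column strategy $y$ that is supported on $N$
and known to both. Initially $y$ is the pure strategy $j_0$. They repeat the
following stage.
\begin{enumerate}
\item Alice computes $a=\max_i(Ry)_i$ and announces whether $a\le0.586$. If so,
she also announces which rows of $\supp x^*$ have regret at most $0.49$ against
$y$, and they output the equilibrium of Lemma~\ref{lem:trim}.
\item Otherwise Alice sets $G=\{i:\reg_i(y)\le0.4\}$, which is non-empty. They
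apply Theorem~\ref{thm:split} to $G$ and $N$ with $b=0.424$.
\item In outcome (i), they output the pure equilibrium. In outcome (ii), they
output the equilibrium of Lemma~\ref{lem:mix}. In outcome (iii), they replace $y$
by $\frac23\,y+\frac13\,y'$, which is again supported on $N$.
\end{enumerate}
Every possible output is a $0.49$-WSNE, so it suffices to bound the number of
stages.

Consider a stage that ends in outcome (iii), and note that
$1-b+3\delta=0.579\le0.58$. Against the new strategy, a row in $G$ earns at most
$\frac23\,a+\frac13\cdot0.58$. A row outside $G$ earns at most
\[
\tfrac23\,(a-0.4)+\tfrac13=\tfrac23\,a+\tfrac13\cdot0.2 ,
\]
which is smaller. Thus the new maximum $a'$ satisfies
\[
a'-0.58\le\tfrac23\,(a-0.58).
\]
Initially $a\le1$. After eleven such stages we have
\[
a\le0.58+0.42\cdot\left(\tfrac23\right)^{11}<0.585 ,
\]
and the protocol stops at the first step of the next stage.

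The opening costs $O(\log^2 n)$ bits, and Theorem~\ref{thm:split} is applied at
most eleven times. The total communication is therefore $O(\log^3 n)$ bits. Each
output strategy is built from a bounded number of sparse or pure strategies, so
its support has cardinality $O(\log n)$.
\qed

\medskip
We remark that the players cannot be required to return outcome (iii) of
Theorem~\ref{thm:split} whenever a suitable $y'$ exists. To see this, let Alice
hold a set $S$ of columns. Let column $j$ of $R$ be all zeros if $j\in S$, and
all ones otherwise. Take $C=0$ and $b=\frac12$, and let $G$ contain every row.
Then a strategy as in (iii) exists if and only if $S\cap N\ne\emptyset$. Deciding
this requires $\Omega(n)$ bits, even with randomization~\cite{KS92}. The protocol
escapes this bound because Alice never learns whether her strategy earns a high
payoff against all of $N$. She only revises it when Bob produces a column on
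which his own payoff is high.

\section{Conclusion}

In win-lose games, polylogarithmic communication is enough to go below
$\frac12$. We do not expect $0.49$ to be the best possible constant, and finding
that constant remains open. Our protocol uses $O(\log n)$ rounds of interaction,
and it would be interesting to know whether a bounded number of rounds suffices.

The larger open problem is to go below $\frac12$ for arbitrary payoffs in
$[0,1]$. Our argument relies on Lemma~\ref{lem:test}: until a pure equilibrium is
found, a high payoff for one player forces a low payoff for the other. This fails
in general, because a cell with payoffs $(1,\frac12)$ need not be an
$\epsilon$-WSNE for any $\epsilon<\frac12$, yet its payoffs sum to more than one.
Handling such cells appears to need a further idea.

\end{document}
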